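\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{coro}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Relaxation patterns and anomalous diffusion in static media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalous diffusion and non-exponential relaxation are commonly attributed to frozen inhomogeneities of the medium. We determine which processes such a medium can produce. In dimension three and higher, a process is a limit of equilibrium walks in stationary reversible media if and only if it extends to an invariant random field on a tree, and a single ergodic medium produces all these processes along suitable scales. Among equilibrium continuous time random walk limits, the criterion selects the complete Bernstein functions. Subdiffusive fractional Brownian motion satisfies the criterion, yet it is never a scaling limit: in every dimension, a Gaussian scaling limit is a Brownian motion.
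\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Particles in porous rocks, amorphous solids and living cells often spread more slowly than Brownian motion, and density fluctuations in such systems do not relax exponentially. The usual explanation is that the medium is inhomogeneous. The usual models, however, contain no medium. In a continuous time random walk (CTRW) it is replaced by independent waiting times, and Meerschaert and Toaldo \cite{MT} organize the resulting relaxation patterns, semi-Markov processes and nonlocal equations by means of Bernstein functions. In fractional Brownian motion it is replaced by correlated Gaussian noise. These models compete with diffusion among fixed obstacles as explanations of the data, and tests have been designed to tell them apart \cite{HF,MSK}. Such comparisons involve particular media, such as percolation clusters. They leave open the underlying question of which processes a static medium can produce at all.

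We answer this question for a particle that obeys detailed balance and starts in equilibrium. Theorem \ref{main} characterizes all limits of such walks in dimension $d\geq3$ by a property of the limit law, and shows that a generic medium exhibits every one of them along some sequence of scales. Theorem \ref{semimarkov} identifies the equilibrium CTRW limits in this class: they are those whose waiting times come from a complete Bernstein function. Convergence along \emph{all} large scales is much more restrictive. Theorem \ref{gauss} and Corollary \ref{scaling} show that no Gaussian process other than Brownian motion can arise in that way. This holds in every dimension, with no ellipticity, moment, mixing or finite range assumption on the conductances.

The ideas can be seen in the special case of fractional Brownian motion with index $H$. Release many independent particles from one point of the same frozen medium. Their displacements are exchangeable, and so their correlation is non-negative. By detailed balance, any two of them look like the past and the future of a single trajectory. For fractional Brownian motion the correlation is therefore $1-2^{2H-1}$, which forces $H\leq1/2$. Repeating the release at later times gives a process indexed by a tree, and the existence of such a process turns out to be the only condition needed along a sequence of scales. But the particles released from a point also reveal information about that point. When $H<1/2$ they reveal infinitely many independent slow modes, whereas a position in $\Z^d$ gains, on average, a bounded amount of entropy each time the clock is doubled. Hence fractional Brownian motion cannot persist through all scales.

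\section{Relaxation patterns in static media}

\subsection{Some basic facts on Bernstein functions and random media}
Our reference for the following facts is \cite[Chapters 3--7]{SSV}. A Bernstein function has the form
\begin{equation}\label{bern}
f(\phi)=a+b\phi+\int_0^\infty(1-e^{-\phi s})\,\nu(ds),\qquad \phi>0,
\end{equation}
where $a,b\geq0$ and $\int(1\wedge s)\,\nu(ds)<\infty$. The triplet is unique, and the class is closed under pointwise limits. The function $f$ is complete if $\nu$ has a completely monotone density. Equivalently, $f(\phi)/\phi$ is a Stieltjes function, that is, it equals $a/\phi+b+\int_0^\infty(\phi+s)^{-1}\varrho(ds)$ for some measure $\varrho$. If $f>0$ and $f^\star(\phi)=\phi/f(\phi)$, then
\begin{equation}\label{cbf}
f\text{ is complete}\iff f^\star\text{ is complete}\iff 1/f\text{ is Stieltjes}.
\end{equation}
A bounded continuous function $g:[0,\infty)\to\R$ is completely monotone if and only if all the matrices $(g(t_k+t_l))_{k,l}$ are positive semidefinite.

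An environment $\omega$ on $\Z^d$ consists of weights $m(x)\geq0$ and conductances $c(x,y)=c(y,x)\geq0$ with $\sum_yc(x,y)<\infty$. Sites with $m(x)=0$ are obstacles, and have $c(x,\cdot)=0$. The walk $X$ jumps from $x$ to $y$ at rate $c(x,y)/m(x)$, so that its transition probabilities satisfy detailed balance, $m(x)p_t(x,y)=m(y)p_t(y,x)$. A \emph{medium} is a law $\PP$ on environments that is invariant under the translations $\tau_x$, for which the walk does not explode and $\EE\,m(0)=1$. We study $X$ under the equilibrium law
\[
P(\cdot)=\EE\big[m(0)P_0^\omega(\cdot)\big],
\]
where $P^\omega_0$ is the law of the walk in $\omega$ started at $0$. For an ergodic medium, $P$ is also the law of the displacement in one typical sample, averaged over starting points with the weights $m$.

Let $\omega_t=\tau_{X(t)}\omega$. For $F\geq0$, translation invariance and detailed balance give
\[
\sum_x\EE\big[m(0)p_t(0,x)F(\omega,x)\big]=\sum_y\EE\big[m(0)p_t(0,y)F(\tau_y\omega,-y)\big].
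\]
Hence, under $P$,
\begin{equation}\label{flip}
(\omega_0,\omega_t,X(t))\eqd(\omega_t,\omega_0,-X(t)).
\end{equation}

Throughout, a \emph{process} $Z(t)$, $t\geq0$, starts at $0$ and is continuous in probability. Its relaxation function is $\varphi(\theta,t)=Ee^{\ii\theta\cdot Z(t)}$. We write $\Rightarrow$ for convergence of finite-dimensional distributions. Neighborhoods of a law refer to weak convergence of the values at rational times, which defines a separable metrizable topology.

\subsection{Limit processes}
Kipnis and Varadhan \cite{KV} and De Masi et al.\ \cite{DFGW} showed that, in an ergodic medium satisfying a second moment condition, $T^{-1/2}X(T\cdot)$ converges to a Brownian motion. That limit can be zero, and then it says nothing about the slower motion that remains. Kawazu and Kesten \cite{KK} found subdiffusive limits for particular media on the line. Barlow, Burdzy and Tim\'ar \cite{BBT} built an ergodic medium in which the averaged and the almost sure behavior differ.

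A second line of work comes from homogenization, where composites of high contrast are known to generate memory and nonlocal terms \cite{MK}. The result closest to ours is that of Camar-Eddine and Seppecher \cite{CS}, who identified the Mosco closure of diffusion energies in dimension $d\geq3$ in terms of Dirichlet forms. Their limits are Markovian, while the limits below can have long memory. The use of thin insulated wires to connect distant regions comes from this literature.

Let $\T$ be the tree in which every vertex has countably infinitely many neighbors, with a root $o$. Rays and lines are one-sided and two-sided infinite paths without backtracking. A random field $(\xi_v)_{v\in\T}$ with $\xi_o=0$ is \emph{invariant} if
\[
(\xi_{gv}-\xi_{go})_{v\in\T}\eqd(\xi_v)_{v\in\T}\quad\text{for every automorphism $g$ of $\T$.}
\]
An invariant field is a \emph{$\delta$-extension} of a process $Z$ if $(\xi_{v_k})_{k\geq0}\eqd(Z(k\delta))_{k\geq0}$ along one, and hence every, ray $o=v_0,v_1,\dots$. We call $Z$ \emph{tree-extendable} if it has a $\delta$-extension for every $\delta>0$. This property is preserved by linear maps of space and dilations of time. It implies that $Z$ has stationary increments.

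\begin{prop}\label{basic}
The following statements hold.
\begin{enumerate}
\item\label{b1} The walk in any medium is tree-extendable.
\item\label{b2} If $Z$ is tree-extendable, then each $Z(t)$ is symmetric and $t\mapsto\varphi(\theta,t)$ is completely monotone.
\item\label{b3} If tree-extendable processes $Z_n$ converge in law at rational times to a process $Z$, then $Z_n\Rightarrow Z$ and $Z$ is tree-extendable. Any sequence of $\delta$-extensions of the $Z_n$ has a subsequence converging in law to a $\delta$-extension of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
For Item (\ref{b1}), place $(\omega_0,0)$ at the root. Obtain the value at each other vertex by running the Markov process $(\omega_t,X(t))$ for time $\delta$ from the value at its parent, independently for different vertices. Let $\xi_v$ be the second component. We call $\xi$ the \emph{branching walk with step $\delta$}. Its law is invariant under the automorphisms that fix $o$. Let $o'$ be a neighbor of $o$. Given the values at $o$ and $o'$, the two halves of $\T$ obtained by deleting the edge $oo'$ carry independent chains of the same kind, started from those values. Thus \eqref{flip} gives invariance under an automorphism that exchanges $o$ and $o'$. Together, these automorphisms generate the whole group.

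Next we prove Item (\ref{b2}). Exchanging $o$ and $o'$ shows that $Z(\delta)$ is symmetric. Take $J$ rays $(v^j_k)_{k\geq0}$ that meet only at their initial vertex $o$. For finitely many real numbers $a_k$,
\[
0\leq E\Big|\sum_{j\leq J}\sum_ka_k\exp\big(\ii\theta\cdot\xi_{v_k^j}\big)\Big|^2=J(J-1)\sum_{k,l}a_ka_l\,\varphi(\theta,(k+l)\delta)+O(J).
\]
Let $J\to\infty$. Since $\delta$ is arbitrary and $\varphi(\theta,\cdot)$ is bounded and continuous, it is completely monotone.

Finally we prove Item (\ref{b3}). If $r\geq|t-s|$ is rational, Item (\ref{b2}) gives
\[
E\big|e^{\ii\theta\cdot Z_n(t)}-e^{\ii\theta\cdot Z_n(s)}\big|^2=2-2\varphi_n(\theta,|t-s|)\leq2-2\varphi_n(\theta,r)\to2-2\varphi(\theta,r).
\]
The limit is small when $r$ is small, so the joint characteristic functions converge at all times. In a $\delta$-extension of $Z_n$, the value at $v$ has the law of $Z_n(\delta\dist(o,v))$. The extensions are therefore tight, and every limit point is a $\delta$-extension of $Z$.
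\end{proof}

Let $\mathcal M$ be the set of media with $m\equiv1$ and nearest neighbor conductances in $[0,1]$. It is compact and metrizable under weak convergence.

\begin{te}\label{main}
Let $d\geq3$. There is an ergodic medium $\PP^*\in\mathcal M$, with all nearest neighbor conductances positive, such that the following are equivalent for every process $Z$ in $\R^d$:
\begin{enumerate}
\item\label{m1} $\varepsilon_nX_n(T_n\cdot)\Rightarrow Z$ for the walks $X_n$ in some sequence of media and some $\varepsilon_n,T_n>0$;
\item\label{m2} $Z$ is tree-extendable;
\item\label{m3} the walk in $\PP^*$ satisfies $\varepsilon_nX(T_n\cdot)\Rightarrow Z$ for some $\varepsilon_n\to0$ and $T_n\to\infty$.
\end{enumerate}
The media $\PP^*$ with this property contain a dense $G_\delta$ subset of $\mathcal M$.
\end{te}

\begin{proof}
Clearly (\ref{m3}) implies (\ref{m1}), and (\ref{m1}) implies (\ref{m2}) by Proposition \ref{basic}. We prove the remaining implication in four steps.

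\emph{Step 1. Approximation by networks.} A network consists of a finite set $\mathcal S$, a positive probability vector $\pi$ on $\mathcal S$, and a finitely supported function $w\geq0$ on $\mathcal S\times\mathcal S\times\Z^d$ with $w(i,j,z)=w(j,i,-z)$. Its chain on $\mathcal S\times\Z^d$ starts with law $\pi\otimes\delta_0$ and jumps from $(i,x)$ to $(j,x+z)$ at rate $w(i,j,z)/\pi_i$. Let $Y$ be the second component. We claim that every tree-extendable $Z$ is a limit of processes $\eta Y$ with $\eta\to0$.

Fix $\delta,\eta>0$, integers $k,D\geq2$, and a $\delta$-extension $\xi$ of $Z$. For $|x|\leq1/\eta$, let $\chi(x)\in\Z^d$ be obtained by rounding the coordinates of $x/\eta$ towards zero, and put $\chi(x)=0$ otherwise. Then $\chi$ is odd and has finite range. Take a $D$-regular subtree $\T_D$ containing $o$, and give each oriented edge $(u,v)$ the label $\chi(\xi_v-\xi_u)$. Automorphisms of $\T_D$ extend to $\T$, so they preserve the law of the labels.

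The \emph{type} of a vertex is the isomorphism class of the labelled ball of radius $k$ in $\T_D$ rooted at that vertex. Let $\pi$ be the law of the type of $o$, and let $\mathcal S$ be its finite support. For an independent uniform neighbor $o'$ of $o$, put
\[
w(i,j,z)=\delta^{-1}P\big(o\text{ has type }i,\ o'\text{ has type }j,\ (o,o')\text{ has label }z\big).
\]
Invariance gives $w(i,j,z)=w(j,i,-z)$. The chain of this network takes its steps at the times of an independent Poisson process $\mathcal N$ of rate $1/\delta$.

For $n\leq k$, let $Q_n(i)$ be the law of the first $n$ labels read by a simple random walk started at the root of a ball of type $i$. Then $Q_n(i)$ is also the law of the first $n$ steps of $Y$ when the chain starts at $(i,0)$. Indeed, suppose this holds for $n-1$. Then both laws are obtained by conditioning on $o$ having type $i$, reading the label of $(o,o')$, and continuing with $Q_{n-1}$ of the type of $o'$.

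Consequently the first $k$ steps of $Y$ are distributed as the labels read by an independent simple random walk on $\T_D$. With probability at least $1-k/D$ that walk does not backtrack. Given this event, its labels have the joint law of $\chi(Z(n\delta)-Z((n-1)\delta))$, $n\leq k$. Letting $D\to\infty$, then $\eta\to0$, and then $k\to\infty$, we get $\eta Y\Rightarrow Z(\delta\mathcal N(\cdot))$ with $\mathcal N$ independent of $Z$. The claim follows as $\delta\to0$, because $Z$ is continuous in probability.

\emph{Step 2. Drawing a network in $\Z^d$.} Fix a network and a large even integer $N$. Distances in this step are taken in the maximum norm. Cut the box $\Lambda=\{0,\dots,N-1\}^d$ into parallel slabs $\Lambda_i$ of width $\pi_iN+O(1)$. Discard the triples $(i,i,0)$, and choose one triple from each remaining pair $\{(i,j,z),(j,i,-z)\}$ on which $w>0$. Call the chosen triples links.

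For each link $e=(i,j,z)$, mark points on the segment from the center of $\Lambda_i$ to the center of $\Lambda_j+Nz$, including both ends, with spacing at most $N/8$. A number of marks independent of $N$ suffices. We can therefore move each mark by $O(1)$ so that all marks lie in $(2\Z)^d$, and no two marks, of the same link or of different links, agree modulo $N$ in any coordinate. Join consecutive marks by changing one coordinate at a time. The resulting lattice path is the wire $W_e$.

The sets $W_e+Nx$, indexed by links $e$ and $x\in\Z^d$, are pairwise disjoint. To see this, note that each site of a wire takes $d-1$ of its coordinates from marks of that wire lying at distance less than $N/4$. Suppose that $y\in W_e$ and $y'\in W_{e'}$ agree modulo $N$. Since $d\geq3$, there is a coordinate that both take from a mark, and it must be the same mark. Hence $e=e'$ and $|y-y'|<N/2$, so $y=y'$.

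Let $W$ be the union of all these sets, so that $|W\cap\Lambda|=O(N)$. A site of $W$ has at most one odd coordinate. The sites of $\Lambda_i$ with all coordinates odd can be joined to one another through sites with at least $d-1\geq2$ odd coordinates. Thus they lie in one connected component $B_i$ of $\Lambda_i\setminus W$. By changing even coordinates by $\pm1$, we see that $B_i$ contains every site of $\Lambda_i$ with at least two odd coordinates, and every site of $\Lambda_i$ at distance at least $2$ from $W$. Hence $|\Lambda_i\setminus B_i|=O(N)$.

For $e=(i,j,z)$, the second site of $W_e$ has one odd coordinate, so it has a neighbor in $B_i$. In the same way, the last site but one has a neighbor in $B_j+Nz$. Call the bond to one such neighbor the gate of $e$. Let $C_i$ be the union of $B_i$ and the wires of all links with first entry $i$. The \emph{clusters} $C_i+Nx$ are finite, connected and pairwise disjoint, and
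\begin{equation}\label{vol}
N^{-d}|B_i|\to\pi_i,\qquad N^{-d}|C_i|\to\pi_i\qquad\text{as }N\to\infty.
\end{equation}
The gate of $e$ joins the two different clusters $C_i$ and $C_j+Nz$. Each gate has exactly one end in $W$, so the gates and their translates by $N\Z^d$ are distinct bonds.

\emph{Step 3. Inserting the network into a medium.} Let $\PP\in\mathcal M$ have positive conductances, and let $c$ have law $\PP$. For small $\kappa>0$, define $\tilde c$ as follows. Keep $c$ on bonds with both ends in the same cluster. Put $\kappa w(e)$ on the gate of $e$ and on its translates by $N\Z^d$. Put $0$ on all other bonds. Let $\PP_{N,\kappa}\in\mathcal M$ be the law of $\tau_U\tilde c$, where $U$ is independent and uniform on $\Lambda$. At any given bond, $\tau_U\tilde c$ and $\tau_Uc$ differ with probability $O(1/N)$. Therefore
\begin{equation}\label{close}
\PP_{N,\kappa}\to\PP\quad\text{as }N\to\infty,\text{ uniformly in }\kappa.
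\end{equation}

The walk $X_{N,\kappa}$ in this medium has the law of $\tilde X-U$, where $\tilde X$ is the walk in $\tilde c$ started at $U$. The generator of $\tilde X$ is $A_0+\kappa A_1$, where $A_0$ comes from the bonds inside clusters and $A_1$ from the gates. Both are bounded, self-adjoint and non-positive on $\ell^2(\Z^d)$. The orthogonal projection $\Pi$ onto $\ker A_0$ averages over each cluster, and leaves the values at other sites unchanged. As $\kappa\downarrow0$, the quadratic forms of $-\kappa^{-1}A_0-A_1$ increase to that of $-A_1$ on $\ker A_0$, and to $+\infty$ elsewhere. The monotone convergence theorem for forms \cite{Simon} gives
\[
e^{t(\kappa^{-1}A_0+A_1)}\to e^{t\Pi A_1\Pi}\,\Pi\quad\text{strongly, for every }t>0.
\]
So the transition probabilities of $\tilde X(N^d\kappa^{-1}\cdot)$ converge, and hence so do its finite-dimensional distributions. In the limit, the current cluster jumps from $C_i+Nx$ to $C_j+N(x+z)$ at rate $w(i,j,z)N^d/|C_i|$. Given the clusters, the positions at distinct positive times are independent and uniform in them.

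Now let $N\to\infty$ and use \eqref{vol}. The chain of clusters converges to the chain of the network, including its initial law. With probability tending to one, a uniform site of $C_i+Nx$ lies in $\Lambda+Nx$. Thus, for every bounded Lipschitz function $F$ of the values at finitely many times,
\begin{equation}\label{approx}
\limsup_{N\to\infty}\lim_{\kappa\to0}\Big|EF\big(\eta N^{-1}X_{N,\kappa}(N^d\kappa^{-1}\cdot)\big)-EF(\eta Y)\Big|\leq C_F\,\eta,
\end{equation}
where $C_F$ does not depend on the network.

\emph{Step 4. A category argument.} From a countable base for the topology on laws, keep the sets $\mathcal U_1,\mathcal U_2,\dots$ that contain the law of a tree-extendable process. Let $\mathcal O_{l,n}$ be the set of $\PP\in\mathcal M$ for which $\varepsilon X(T\cdot)$ has its law in $\mathcal U_l$ for some $0<\varepsilon\leq1/n$ and $T\geq n$. The jump rates are bounded by $2d$, so this law depends continuously on $\PP$ for fixed $\varepsilon$ and $T$. Hence $\mathcal O_{l,n}$ is open. Media with positive conductances are dense in $\mathcal M$, so $\mathcal O_{l,n}$ is dense by Step 1, \eqref{close} and \eqref{approx}.

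The media with positive conductances form a $G_\delta$ set, because each condition $\PP(c(x,y)=0)<1/n$ is open. The ergodic media are dense \cite[Theorem 14.12]{Georgii}, and they form a $G_\delta$ set, being the extreme points of a metrizable compact convex set. By Baire's theorem, the intersection of these two sets with all the $\mathcal O_{l,n}$ is a dense $G_\delta$. Let $\PP^*$ belong to it. Given a tree-extendable $Z$, choose sets $\mathcal U_{l(n)}$ that shrink to its law. Since $\PP^*\in\mathcal O_{l(n),n}$, Item (\ref{m3}) follows from Proposition \ref{basic}(\ref{b3}).
\end{proof}

\begin{os}
The medium $\PP^*$ is an analogue of Doeblin's universal law for sums of independent variables \cite[Section XVII.9]{Feller}, with tree-extendability in place of infinite divisibility. Taking types of balls as states is a device from the theory of local limits of graphs, see Elek \cite{Elek}. The assumption $d\geq3$ was used only in Step 2. We do not classify the limits of nearest neighbor walks for $d\leq2$.
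\end{os}

\subsection{Time-changed processes}
Let $\sigma^f$ be a strictly increasing subordinator with Laplace exponent \eqref{bern}, where $a=0$, and let $L^f$ be its inverse. CTRW limits with independent jumps and waiting times have the form $Y(L^f(t))$ for an independent L\'evy process $Y$. Meerschaert and Toaldo \cite[Theorem 2.1]{MT} showed, under some regularity assumptions, that the functions $t\mapsto Ee^{-\lambda L^f(t)}$ are completely monotone exactly when $f$ is complete. We now show that the same condition decides whether the model can come from a static medium in equilibrium.

Assume that $\mathfrak m=E\sigma^f(1)<\infty$. The equilibrium version of the time change is
\[
L_e^f(t)=\inf\{s\geq0:\zeta+\sigma^f(s)>t\},\qquad Ee^{-\phi\zeta}=\frac{f(\phi)}{\mathfrak m\phi},
\]
where the stationary delay $\zeta$ is independent of $\sigma^f$.

\begin{te}\label{semimarkov}
Let $d\geq3$, and let $Y$ be a non-zero symmetric L\'evy process in $\R^d$, independent of $L_e^f$. The process $Z(t)=Y(L_e^f(t))$ satisfies the equivalent conditions of Theorem \ref{main} if and only if $f$ is a complete Bernstein function.
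\end{te}

\begin{proof}
Suppose that $Z$ is tree-extendable. Choose $\theta$ so that $Ee^{\ii\theta\cdot Y(s)}=e^{-\lambda s}$ with $\lambda>0$, and let $\mathbf e$ be an independent exponential time of rate $\lambda$. Then
\[
\varphi(\theta,t)=P(L_e^f(t)<\mathbf e)=P(\zeta+\sigma^f(\mathbf e)>t).
\]
By Proposition \ref{basic}(\ref{b2}), the law of $\zeta+\sigma^f(\mathbf e)$ is a mixture of exponential laws. Its Laplace transform
\[
\frac{f(\phi)}{\mathfrak m\phi}\,\frac{\lambda}{\lambda+f(\phi)}=\frac{\lambda}{\mathfrak m}\,\frac1{\phi+\lambda f^\star(\phi)}
\]
is therefore a Stieltjes function, and $\phi+\lambda f^\star(\phi)$ is complete by \eqref{cbf}. This function is at least $\phi$, so its linear coefficient is at least $1$. Subtracting $\phi$ shows that $f^\star$ is complete, and hence so is $f$.

Conversely, if $f$ is complete, then
\[
\frac{f(\phi)}{\mathfrak m\phi}=\int_{(0,\infty]}\frac{s}{\phi+s}\,\pi(ds)
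\]
for a probability measure $\pi$, where the integrand equals $1$ at $s=\infty$. Suppose first that $\pi$ has finite support and $\pi(\infty)>0$. Let $J$ be the stationary reversible chain that jumps from $\infty$ to $s$ at rate $s\pi(s)/\pi(\infty)$, and back at rate $s$. Its hitting time of $\infty$ has the law of $\zeta$. On the clock
\[
L(t)=\frac1{\mathfrak m\,\pi(\infty)}\int_0^t\mathbf 1\{J(u)=\infty\}\,du,
\]
visits to $s$ occur at rate $\mathfrak ms\pi(s)$ and last an exponential time of rate $s$. Hence $L\eqd L_e^f$. The Markov process $(J,Y\circ L)$ satisfies \eqref{flip}, because $J$ is reversible and $Y$ is symmetric. The proof of Proposition \ref{basic}(\ref{b1}) then shows that $Z$ is tree-extendable.

In general, approximate $\pi$ weakly by measures of this kind, keeping $\mathfrak m$ fixed. The Laplace exponents converge, and so the delayed subordinators converge in finite-dimensional distributions. Their inverses converge too, since the limit is strictly increasing. Now apply Proposition \ref{basic}(\ref{b3}).
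\end{proof}

\begin{os}
When $\mathfrak m=\infty$ the CTRW limit has no equilibrium version. Aging limits of this kind do arise from static traps with $\EE\,m(0)=\infty$, see Barlow and \v Cern\'y \cite{BC}. Such environments lie outside our definition of a medium.
\end{os}

\section{Gaussian dynamics}

Theorem \ref{main} leaves us free to choose the scales $T_n$. In this section we show that Gaussian anomalous diffusion can occupy only a small fraction of the scales. The dimension $d\geq1$ is arbitrary, and we use the following assumptions.
\begin{enumerate}
\item[A1)] For some $K>0$, the walk satisfies $P(|X(2^k)|>2^{Kk})\to0$ as $k\to\infty$. By stationarity of the increments, this holds if $E|X(1)|^p<\infty$ for some $p>0$, and in particular for all media in $\mathcal M$.
\item[A2)] $Z=RG$ is a real-valued process of one of two kinds. Either $R=1$ and $G$ is a Gaussian process that is not a constant multiple (possibly zero) of Brownian motion, or $G$ is a fractional Brownian motion with $H\neq1/2$ and $R>0$ is an independent random variable.
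\end{enumerate}

A limit theorem for one particle describes the branching walk only along lines of $\T$. We first show that in the Gaussian case this determines the whole field. We use a theorem of Zheng and Zhou \cite{ZZ}, which settled a conjecture of Newman \cite{Newman}: \emph{if $Y,Y'$ are conditionally i.i.d.\ given a $\sigma$-field $\mathcal F$ and are jointly Gaussian, then the conditional law of $Y$ given $\mathcal F$ is normal with a non-random variance.}

Their argument is short enough to recall. Let $Y-Y'$ have variance $2s>0$, the case $s=0$ being trivial. For $A\in\mathcal F$, the measure $P(A\cap\{Y-Y'\in\cdot\})$ is dominated by $N(0,2s)$. Its Fourier transform $E[\,|E[e^{\ii tY}\mid\mathcal F]|^2;A]$ lies between $0$ and $e^{-st^2}$. By Hardy's uncertainty principle \cite{Hardy}, the measure is a multiple of $N(0,2s)$. Thus $Y-Y'$ is independent of $\mathcal F$, and Cram\'er's decomposition theorem \cite[Section XV.8]{Feller} gives the result.

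\begin{prop}\label{rigid}
A real invariant field $\xi$ on $\T$ that is Gaussian along a ray is a centered Gaussian field.
\end{prop}

\begin{proof}
By invariance, the increments along any line are jointly Gaussian, and they are centered by symmetry. For a ray $r=(v_0,v_1,\dots)$ and a real polynomial $h(\lambda)=\sum_jh_j\lambda^j$, put
\[
Y^r(h)=\sum_jh_j(\xi_{v_{j+1}}-\xi_{v_j}).
\]
For neighbors $u,v$, the \emph{branch} $(u,v)$ at $u$ consists of the edge $uv$ and all edges beyond $v$. Let $\mathcal G_{uv}$ be the completed $\sigma$-field generated by the increments along the edges outside this branch.

Two rays from $u$ in different branches form a line. So the corresponding variables $Y^r(h)$ are jointly Gaussian, with a covariance that does not depend on the two rays. It follows that, for rays $r_1,r_2,\dots$ from $u$ in distinct branches, the limit
\begin{equation}\label{M}
M_u(h)=\lim_{J\to\infty}\frac1J\sum_{l=1}^JY^{r_l}(h)
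\end{equation}
exists in $L^2$ and does not depend on the choice of the rays. It is linear in $h$. If $x$ lies on the same side of the edge $uv$ as $u$, then $M_x(h)$ is $\mathcal G_{uv}$-measurable, because the rays from $x$ can be chosen to avoid $v$.

The increments on the branches at $u$ form an exchangeable sequence. By de Finetti's theorem they are i.i.d.\ given their tail $\sigma$-field, which is contained in $\mathcal G_{uv}$. Let $r=(u,v,v_2,\dots)$, and apply the theorem of Zheng and Zhou to $Y^r(h)$ and its copy in another branch. The conditional mean is $M_u(h)$, so
\begin{equation}\label{noise}
N^r(h):=Y^r(h)-M_u(h)\ \text{ is centered normal and independent of }\mathcal G_{uv}.
\end{equation}
Dividing characteristic functions, we see that $M_u(h)$ is normal. By linearity, $M_u(\cdot)$ is a Gaussian family.

Write $h(\lambda)=h_0+\lambda g(\lambda)$ and $r'=(v,v_2,\dots)$. Then
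\[
N^r(h)=I(h)+N^{r'}(g),\qquad I(h):=h_0(\xi_v-\xi_u)+M_v(g)-M_u(h).
\]
The variable $I(h)$ is $\mathcal G_{vv_2}$-measurable, and $\mathcal G_{uv}\subset\mathcal G_{vv_2}$. Applying \eqref{noise} to both $r$ and $r'$ gives
\[
E\big[e^{\ii I(h)}\mid\mathcal G_{uv}\big]=\frac{Ee^{\ii N^r(h)}}{Ee^{\ii N^{r'}(g)}}.
\]
Hence $I(\cdot)$ is a centered Gaussian family independent of $\mathcal G_{uv}$. Moreover
\[
\xi_v-\xi_u=I(1)+M_u(1),\qquad M_v(g)=I(\lambda g)+M_u(\lambda g).
\]
Now grow a finite subtree from $o$, one edge $uv$ at a time. When $v$ is added, the variables $\xi_x$ and $M_x(\cdot)$ at all earlier vertices are $\mathcal G_{uv}$-measurable. The last display shows by induction that all these variables are jointly Gaussian.
\end{proof}

The next result bounds the information that $X(2^k)$ carries about $X(2^{k+1})$ in a given environment. Put
\[
\iota_k=\log\frac{p_{2^k}(X(2^k),X(2^{k+1}))}{p_{2^{k+1}}(0,X(2^{k+1}))}.
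\]
We use the entropy method of Kaimanovich and Vershik \cite{KaV}, which Benjamini et al.\ \cite{BDKY} developed for stationary environments. A truncation removes the need for moments.

\begin{prop}\label{entropy}
Under A1), for every $\gamma>0$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}P(\iota_k>\gamma)\leq\frac{dK+1}{\gamma}.
\]
\end{prop}

\begin{proof}
Write $\iota_k=\ell_{k+1}-\ell_k'$, where
\[
\ell_k=-\log p_{2^k}(0,X(2^k)),\qquad \ell_k'=-\log p_{2^k}(X(2^k),X(2^{k+1})).
\]
Since $\omega_t\eqd\omega_0$, we have $\ell_k'\eqd\ell_k\geq0$. Counting sites gives
\begin{equation}\label{count}
P(\ell_k>dKk)\leq P(|X(2^k)|>2^{Kk})+(3\cdot2^{Kk})^de^{-dKk}\to0.
\end{equation}
Also $Ee^{-\iota_k}\leq E\sum_{x,y}p_{2^k}(0,x)p_{2^{k+1}}(0,y)=1$, so the negative part satisfies $E\iota_k^-\leq1$. With $C=dKn$, we have
\[
(\ell_{k+1}\wedge C)-(\ell_k'\wedge C)\geq\gamma\,\mathbf 1\{\iota_k>\gamma,\ \ell_{k+1}\leq C\}-\iota_k^-.
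\]
Take expectations and sum over $k<n$. The left side telescopes to at most $C$, so
\[
\gamma\sum_{k<n}P(\iota_k>\gamma,\ \ell_{k+1}\leq C)\leq(dK+1)n.
\]
By \eqref{count}, $\sum_{k<n}P(\ell_{k+1}>C)=o(n)$, and the result follows.
\end{proof}

\begin{te}\label{gauss}
Let $Z$ be as in A2), and fix $d\geq1$ and $K,\alpha>0$. There is a neighborhood $\mathcal U$ of the law of $Z$ with the following property. For every medium on $\Z^d$ satisfying A1) with this $K$, and every $\theta\in\R^d$, the set
\[
\mathcal K=\big\{k\geq0:\ \varepsilon\,\theta\cdot X(2^k\cdot)\text{ has its law in $\mathcal U$ for some }\varepsilon>0\big\}
\]
has upper density at most $\alpha$.
\end{te}

\begin{proof}
Suppose not. For neighborhoods $\mathcal U_n$ shrinking to the law of $Z$, there are then media $\PP_n$ and vectors $\theta_n$ whose sets $\mathcal K_n$ have upper density greater than $\alpha$. Put $\gamma=2(dK+1)/\alpha$. By Proposition \ref{entropy}, in each medium the integers $k$ with $P(\iota_k>\gamma)>1/2$ have upper density at most $\alpha$. So we can choose $k_n\in\mathcal K_n$ with
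\begin{equation}\label{good}
P(\iota_{k_n}>\gamma)\leq\tfrac12\quad\text{in the medium }\PP_n.
\end{equation}
Let $\xi^n$ be the branching walk in $\PP_n$ with step $2^{k_n}$. By Proposition \ref{basic}, $Z$ is tree-extendable. Along a subsequence, and for suitable $\varepsilon_n>0$, the fields $\varepsilon_n\theta_n\cdot\xi^n$ converge in law to a $1$-extension $\xi^\infty$ of $Z$.

\emph{Step 1. Removing the factor $R$.} Consider the second case of A2) and any $\delta$-extension of $Z$. Fractional Gaussian noise is ergodic, so $R$ can be recovered from the limiting average of the squared increments along a ray. The same argument shows that the two ends of a line give the same value. Any two rays either merge or eventually follow the two ends of a line, so the value almost surely does not depend on the ray. Dividing by it therefore gives an invariant field, which is a $\delta$-extension of $G$.

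In both cases of A2), then, $G$ is tree-extendable and $\xi^\infty=R\xi$ for a $1$-extension $\xi$ of $G$. By Proposition \ref{rigid}, $\xi$ is a centered Gaussian field.

\emph{Step 2. There are infinitely many slow modes.} Let $V(t)=EG(t)^2$. By Proposition \ref{basic}(\ref{b2}), $2s^{-2}(1-e^{-s^2V/2})$ is a Bernstein function for each $s>0$. Letting $s\to0$, we obtain
\[
V(t)=bt+\int_0^\infty(1-e^{-st})\,\rho(ds).
\]
Here $\rho\neq0$, since $G$ is not a multiple of Brownian motion.

Each $\mathcal K_n$ contains two integers at distance at most $1/\alpha$, and along a subsequence this distance is a fixed $q\geq1$. Thus there are processes $W_n\Rightarrow Z$ and constants $c_n>0$ with $c_nW_n(2^q\cdot)\Rightarrow Z$. If $R=1$, the convergence of types theorem gives $V(t)=c^2V(2^qt)$ for some $c>0$ and all $t$. For fractional Brownian motion this identity holds anyway. By uniqueness in \eqref{bern}, the support of $\rho$ is invariant under multiplication by $2^{\pm q}$. So it has infinitely many points in $(0,1)$.

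Let $\mu$ be the image of the finite measure $\frac12(1-e^{-s})^2\rho(ds)$ under $\lambda=e^{-s}$. Take two edges of a line, oriented away from each other and separated by $j\geq0$ edges. The covariance of their increments is
\[
\tfrac12\big(2V(j+1)-V(j+2)-V(j)\big)=\int\lambda^j\,\mu(d\lambda).
\]
Therefore the variables \eqref{M} satisfy
\begin{equation}\label{cov}
E\big[M_x(h)M_y(h')\big]=\int h(\lambda)h'(\lambda)\,\lambda^{\dist(x,y)}\,\mu(d\lambda).
\end{equation}
Polynomials are dense in $L^2(\mu)$, so $M_x$ and \eqref{cov} extend to that space.

\emph{Step 3. The modes detect distance in the tree.} For every $p$, Step 2 provides functions $h^1,\dots,h^p\in L^2(\mu)$, carried by disjoint subsets of $(e^{-1},1)$, with $2\int(h^i)^2(1-\lambda)\,d\mu=1$. Put
\[
Q(x,y)=\frac1p\sum_{i=1}^p\big(M_y(h^i)-M_x(h^i)\big)^2.
\]
By \eqref{cov}, the $p$ differences are independent centered normal variables. Their variances equal $1$ if $\dist(x,y)=1$. If $\dist(x,y)=3$, their variances lie between $3/2$ and $3$, because $3/2<1+\lambda+\lambda^2<3$ on $(e^{-1},1)$. Let $v',u',o,u,v$ be consecutive vertices of a line. For large $p$, Chebyshev's inequality gives
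\begin{equation}\label{test}
P\big(Q(u,v)<\tfrac54Q(o,u)\big)>\tfrac34,\qquad P\big(Q(u,v')\leq\tfrac54Q(o,u)\big)<\tfrac14e^{-\gamma}.
\end{equation}

The first event is open and the second is closed, so the inequalities \eqref{test} survive approximation in law. We may thus replace each $h^i$ by a polynomial, and each $M_x$ by the average in \eqref{M} over a fixed large number $J$ of rays that leave the line at their first step. The two events now depend on finitely many values of the field. They do not change when the field is multiplied by a positive number, so \eqref{test} holds for $\xi^\infty$. Hence it holds for $\theta_n\cdot\xi^n$ with some large $n$. Fix this $n$, write $T=2^{k_n}$, and call the two events $A$ and $A'$.

\emph{Step 4. The contradiction.} Given $\omega$ and the values of $\xi^n$ on the line, the rays used in Step 3 carry independent walks in $\omega$ started from those values. So there is one function $\Psi$, with values in $[0,1]$, such that
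\[
P(A)=E\Psi(\omega,\xi^n_u,\xi^n_v),\qquad P(A')\geq E\Psi(\omega,\xi^n_u,\xi^n_{v'}).
\]
Given $\omega$, the pair $(\xi_u^n,\xi_v^n)$ has law $p_T(0,x)p_T(x,y)$, and the pair $(\xi^n_u,\xi^n_{v'})$ has law $p_T(0,x)p_{2T}(0,y)$. Splitting according to whether $p_T(x,y)>e^\gamma p_{2T}(0,y)$, we get
\[
P(A)\leq P(\iota_{k_n}>\gamma)+e^\gamma P(A').
\]
By \eqref{good} and \eqref{test}, the left side exceeds $3/4$ and the right side is less than $3/4$.
\end{proof}

\subsection{Classification of Gaussian scaling limits}
A \emph{scaling limit} of a medium is a non-zero process $Z$ in $\R^d$ such that $\varepsilon(T)X(T\cdot)\Rightarrow Z$ as $T\to\infty$, for some function $\varepsilon(T)>0$. Convergence to a fixed law in almost every environment is a special case. Assumption A1) is now automatic.

\begin{coro}\label{scaling}
Let $Z$ be a scaling limit of any medium on $\Z^d$, $d\geq1$.
\begin{enumerate}
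\item\label{s1} No projection $\theta\cdot Z$ is a fractional Brownian motion with $H\neq1/2$, or an independent positive random multiple of one.
\item\label{s2} If $Z$ is Gaussian, then it is a Brownian motion with some covariance matrix.
\end{enumerate}
\end{coro}

\begin{proof}
Take a coordinate of $Z$ that is not identically zero. By Proposition \ref{basic} it is symmetric at each time. It is non-degenerate at every $t>0$, since a completely monotone function with equal values at $0$ and $t$ is constant. Applying convergence of types to this coordinate of $X(2T)$ shows that $\varepsilon(2T)/\varepsilon(T)$ has a positive finite limit. Hence $1/\varepsilon(2^k)$ grows at most exponentially in $k$, and tightness of $\varepsilon(2^k)X(2^k)$ gives A1). Theorem \ref{gauss} with $\alpha=1/2$ now shows that no $\theta\cdot Z$ is of the form A2). This proves Item (\ref{s1}).

If $Z$ is Gaussian, it follows that every $\theta\cdot Z$ is a multiple of Brownian motion. Let $\Delta_j=Z((j+1)\delta)-Z(j\delta)$. Reflecting a line in a $\delta$-extension gives $(\Delta_j,\Delta_l)\eqd(-\Delta_l,-\Delta_j)$, so the matrix $E[\Delta_j\Delta_l^{\mathsf T}]$ is symmetric. For $j\neq l$ its quadratic form vanishes, and so the matrix is zero. Thus $Z$ has stationary independent increments, which proves Item (\ref{s2}).
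\end{proof}

\begin{os}
The corollary needs Gaussianity, a static medium, and detailed balance. The limits of Kawazu and Kesten \cite{KK} are anomalous scaling limits that are not Gaussian. A tagged particle in the one-dimensional nearest neighbor symmetric exclusion process, whose surroundings move, converges to fractional Brownian motion with $H=1/4$ \cite{PS}. Finally, let $G$ be a two-sided fractional Brownian motion, let $U$ be independent and uniform on $[0,1)$, and put $g(n)=\lfloor G(n)+U\rfloor$. The walk on $\Z^2$ that jumps at rate one from $(n,x)$ to $(n+1,x+g(n+1)-g(n))$ lives in a static stationary environment and preserves counting measure, but is not reversible. Its second coordinate has scaling limit $G$. Which non-Gaussian self-similar processes are scaling limits is not decided here.
\end{os}

\section{Examples}

We apply the results to the standard models of anomalous diffusion. Let $d\geq3$, and call a process \emph{realizable} if it satisfies the conditions of Theorem \ref{main}.

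\begin{ex}\label{exG}
Let $Z$ have i.i.d.\ centered Gaussian coordinates with stationary increments and variance $V(t)$. If $Z$ is realizable, then $V$ is a Bernstein function, as in Step 2 of the proof of Theorem \ref{gauss}. Conversely, the kernels $\dist(u,v)$ and $1-e^{-s\dist(u,v)}$ on $\T$ are the variances of the increments of a branching Brownian motion and of a stationary branching Ornstein--Uhlenbeck process. Their mixtures are again of this form. So if $V$ is a Bernstein function, there is a centered Gaussian field with $E(\xi_u-\xi_v)^2=V(\delta\dist(u,v))$, and $Z$ is realizable.

In particular, fractional Brownian motion is realizable if and only if $H\leq1/2$. The medium $\PP^*$ displays each such $H$ along some sequence of scales. By Corollary \ref{scaling}, no medium displays an $H<1/2$ along all scales.
\end{ex}

\begin{ex}
Let $B$ be a Brownian motion with generator $\Delta$. The marginal laws of $B(L^f(t))$ solve the generalized diffusion equation of \cite{MT}, and have Fourier--Laplace transform $1/(\phi+|\theta|^2f^\star(\phi))$. If a realizable process has these marginals, then this transform is a Stieltjes function by Proposition \ref{basic}(\ref{b2}). As in the proof of Theorem \ref{semimarkov}, $f$ must be complete.

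For $f(\phi)=\phi^\beta$ with $0<\beta<1$, the equation is $\partial_t^\beta p=\Delta p$ with a Caputo derivative. Since $L^f(t)\eqd t^\beta L^f(1)$, the same marginals belong to the grey Brownian motion $\sqrt{2L^f(1)}\,G(t)$, where $G$ is an independent standard fractional Brownian motion in $\R^d$ with $H=\beta/2$, see \cite{MP}. Multiplication by an independent variable preserves tree-extendability, so this process is realizable by Example \ref{exG}. Thus every time-fractional diffusion equation of order $\beta<1$ governs the walk in $\PP^*$ along suitable scales, although $\PP^*$ has uniform equilibrium measure and shows no aging. By Corollary \ref{scaling}, grey Brownian motion is never a scaling limit.
\end{ex}

\begin{ex}
Power law waiting times can be given a finite mean by tempering or by truncation. For $0<\beta<1$ and $c>0$, the tempered L\'evy density $s^{-1-\beta}e^{-cs}$ is completely monotone. By Theorem \ref{semimarkov}, the corresponding equilibrium CTRW limit is realizable. The truncated density $s^{-1-\beta}\mathbf 1\{s<1/c\}$ is not completely monotone, and its equilibrium CTRW limit cannot be approached by any sequence of media.
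\end{ex}

\begin{ex}
Every symmetric L\'evy process is realizable, since i.i.d.\ increments on the edges of $\T$ give an extension. This includes L\'evy flights, in agreement with \cite{CS}. L\'evy walks of bounded speed are not realizable. Indeed, if $Z$ is realizable and $|Z(t)|\leq Ct$, then $1-\varphi(\theta,t)=O(t^2)$ as $t\to0$. This function is non-negative and concave by Proposition \ref{basic}(\ref{b2}), so it vanishes identically and $Z=0$.
\end{ex}

\end{document}
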